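\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\def\F{{\mathcal{F}}}
\def\J{{\mathcal{J}}}
\def\C{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\N{{\mathbb{N}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}

\title[Semiconjugacies without orbifolds]{Semiconjugacies for subhyperbolic entire maps, without orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a strongly subhyperbolic transcendental entire map, and let $g(z)=f(\lambda z)$ be hyperbolic with connected Fatou set. Mihaljevi\'c-Brandt proved that there is a semiconjugacy from the Julia set of $g$ onto that of $f$ which restricts to a conjugacy between the escaping sets. We give a short proof that uses no orbifolds and no quasiconformal maps, and constructs no expanding metric. Koebe's theorem shows that pullbacks of small connected sets shrink uniformly in the cylindrical metric. This qualitative statement already forces the usual pullback construction to converge.
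\end{abstract}

\maketitle

\section{Introduction}

One way to understand a transcendental entire map on its Julia set is to exhibit it as a quotient of a simpler map from the same parameter space. This can be done even for some maps, such as $z\mapsto\pi\sinh z$, whose Julia set fills the plane. We write $\F(f)$, $\J(f)$, $I(f)$ and $P(f)$ for the Fatou, Julia, escaping and postsingular sets of $f$; further notation is collected in Section~\ref{sec_prel}.

\begin{Definition}[Strongly subhyperbolic maps]
A transcendental entire map $f$ is \emph{subhyperbolic} if $P_\F:=P(f)\cap\F(f)$ is compact and $P_\J:=P(f)\cap\J(f)$ is finite. It is \emph{strongly subhyperbolic} if, in addition, it has no asymptotic value in $\J(f)$ and its local degree is bounded on $\J(f)$.
\end{Definition}

A subhyperbolic map with $P_\J=\emptyset$ is \emph{hyperbolic}, and a hyperbolic map with connected Fatou set is of \emph{disjoint type}. The purpose of this article is a simpler proof of the main theorem of Mihaljevi\'c-Brandt \cite{mb12}.

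\begin{Theorem}\label{thm_main}
Suppose that $f$ is strongly subhyperbolic and that $g(z)=f(\lambda z)$ is of disjoint type. Then there is a continuous surjection $\phi:\J(g)\to\J(f)$ with
\[
f\circ\phi=\phi\circ g\quad\text{on }\J(g),
\]
and $\phi$ maps $I(g)$ homeomorphically onto $I(f)$.
\end{Theorem}

The hyperbolic case is due to Rempe \cite[Section 5]{rempe}. The proof in \cite{mb12} associates two hyperbolic orbifolds to $f$ and shows that $f$ uniformly expands an orbifold metric. Uniformity near $\infty$ rests on an estimate for metrics with infinitely many cone points, which in turn rests on a quasiconformal deformation argument. Pardo-Sim\'on \cite{ps} later obtained orbifold expansion, for a wider class of maps, from a bound on relative densities. Alhamed, Rempe and Sixsmith \cite{ars} extended Theorem~\ref{thm_main} to maps with parabolic cycles by modifying the orbifold metric. In \cite{mb12} and \cite{ars} the semiconjugacy is built for one small $\lambda$. Other parameters are then reached through Rempe's quasiconformal conjugacy between disjoint type maps \cite[Theorem 3.1]{rempe}.

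We need none of these tools. Uniform expansion is replaced by the following statement, which we prove for a slightly larger set than $\J(f)$ in Theorem~\ref{thm_shrink}. Diameters are measured in the \emph{cylindrical metric} $|dz|/\max(1,|z|)$.

\begin{Theorem}\label{thm_intro}
If $f$ is strongly subhyperbolic and $\delta>0$ is small enough, then
\[
\sup\{\diam E:\ E\subset\J(f)\text{ connected},\ \diam f^n(E)\le\delta\}\to0\quad\text{as }n\to\infty.
\]
\end{Theorem}

No rate of convergence is required. It is enough that some iterate halves diameters at the single scale $\delta$. Surjectivity of $\phi$ then comes from lifting paths. One further argument gives both injectivity on $I(g)$ and the passage to arbitrary $\lambda$. We do not recover the metric estimates of \cite{mb12,ps}, which have other uses.

Several ideas are borrowed. The curves that define $\phi$ are those of \cite{rempe,mb12}; see also \cite[Section 2]{ars}, where properties of such semiconjugacies are derived in general. That pullbacks of bounded degree shrink is a familiar principle for rational maps \cite{mane,cjy,lm}, as is the device of iterating a contraction at one scale. Bergweiler and Morosawa \cite{bm} proved shrinking for entire maps in the spherical metric. What we add is shrinking in a complete metric, uniformly up to $\infty$, and its use in place of expansion. The doubling of cylindrical lengths in our injectivity argument is adapted from \cite[Section 2]{rempe} and \cite[Section 2]{br}.

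\subsection*{Structure of the article}
Section~\ref{sec_prel} states the standard results that we use. In Section~\ref{sec_disks} we associate to $f$ a family of disks over which all iterates have bounded degree. Uniform shrinking is proved in Section~\ref{sec_shrink}, and the semiconjugacy is constructed in Section~\ref{sec_semi}.

\section{Preliminaries}\label{sec_prel}

We write $D_r(c)$ for the open Euclidean disk of radius $r$ about $c$, and $\D:=D_1(0)$. The symbol $\dist$ denotes Euclidean distance. Throughout, $f$ is a transcendental entire map.

\subsection{Background on holomorphic dynamics}
A general reference is \cite{bergweiler}. The singular set $S(f)$ is the closure of the set of critical and finite asymptotic values, and $f$ is a covering map over $\C\setminus S(f)$. The postsingular set $P(f)$ is the closure of $\bigcup_{n\ge0}f^n(S(f))$, and $I(f):=\{z:f^n(z)\to\infty\}$. We have $S(f^n)\subset P(f)$, and every asymptotic value of $f^n$ lies on the forward orbit of an asymptotic value of $f$.

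The Julia set is unbounded and perfect, and periodic points are dense in it. Since fixed points are isolated, $f$ has a cycle of period at least two. At most one point is \emph{exceptional}, meaning that its backward orbit is finite. In particular, no point of such a cycle is exceptional. We use three classical facts.

\begin{itemize}
\item[(A)] \emph{Blowing up} \cite{bergweiler}. If an open set $\Delta$ meets $\J(f)$ and $w$ is not exceptional, then $w\in f^n(\Delta)$ for all large $n$.

\item[(B)] \emph{Isolated singular values.} Let $G$ be a nonconstant entire map. Suppose that $S(G)\cap D_r(a)\subset\{a\}$ and that $a$ is not an asymptotic value of $G$. Then for each component $V$ of $G^{-1}(D_r(a))$ there are $k\ge1$ and a conformal isomorphism $\psi:\D\to V$ with $G(\psi(\zeta))=a+r\zeta^k$. This follows from the classification of coverings of a punctured disk \cite[Theorem 5.10]{forster}, since an infinite covering would make $a$ an asymptotic value.

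\item[(C)] \emph{Koebe's theorem} \cite[Section 1.3]{pommerenke}. Let $\psi:\D\to\C$ be univalent, and put $c:=\psi(0)$ and $\rho:=|\psi'(0)|/4$. Then $D_\rho(c)\subset\psi(\D)$, and $|\psi(\zeta)-c|\le16\rho|\zeta|$ for $|\zeta|\le1/2$.
\end{itemize}

\subsection{Background on the cylindrical metric}
Put $\langle z\rangle:=\max(1,|z|)$. Lengths, diameters and the distance $d$ always refer to the metric $|dz|/\langle z\rangle$. It is complete, and it makes $\{|z|>1\}$ a flat half-cylinder of circumference $2\pi$. Since $\log\langle z\rangle$ is $1$-Lipschitz for $d$,
\begin{equation}\label{eq_comp}
\tfrac13\,d(z,w)\le\frac{|z-w|}{\langle w\rangle}\le3\,d(z,w)
\end{equation}
whenever $d(z,w)$ or $|z-w|/\langle w\rangle$ is at most $1/2$.

If $S(f)$ is bounded, then by Eremenko and Lyubich \cite[Lemma 1 and Theorem 1]{el} we have $I(f)\subset\J(f)$ and
\begin{equation}\label{eq_el}
\|Df(z)\|:=|f'(z)|\,\frac{\langle z\rangle}{\langle f(z)\rangle}\to\infty\quad\text{as }f(z)\to\infty.
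\end{equation}

\subsection{Hyperbolic and subhyperbolic maps}
If $f$ is subhyperbolic, then $P(f)$ is compact, and the classification of Fatou components gives the following.
\begin{itemize}
\item[(D)] Every orbit in $\F(f)$ converges to an attracting cycle contained in $P_\F$.
\end{itemize}
Indeed, $\F(f)$ is a union of attracting and parabolic basins \cite[Proposition 2.5]{mb10}, and each basin contains a singular value \cite[Theorem 7]{bergweiler}. So compactness of $P_\F$ excludes parabolic basins, and the attracting cycles lie in $P_\F$.

If $f$ is of disjoint type, then $\F(f)$ is the basin of an attracting fixed point, and it is simply connected by the maximum principle. Let $\Omega_f$ be a hyperbolic disk of $\F(f)$, centred at this fixed point and large enough to contain $S(f)$. Then $\Omega_f$ is a bounded Jordan domain, and $f(\Omega_f)\subset\Omega_f$ by the Schwarz lemma.

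\section{Subhyperbolic maps and dynamically associated disks}\label{sec_disks}

From now on, $f$ is strongly subhyperbolic. Fix a cycle $Z$ of period at least two, put $P^*:=P(f)\cup Z$, and choose $K>1$ with $P^*\subset D_K(0)$. If $f$ is of disjoint type, we also require that $\Omega_f\subset D_K(0)$.

Let $U$ be the interior of the set of points whose whole orbit lies in $D_K(0)$. Then $f(U)\subset U$ because $f$ is open, $U\subset\F(f)$ by Montel's theorem, and $P_\F\subset U$ by equicontinuity on $\F(f)$. So the closed set $X:=\C\setminus U$ satisfies
\begin{equation}\label{eq_X}
f^{-1}(X)\subset X,\qquad \J(f)\cup\{|z|\ge K\}\subset X,\qquad X\cap P_\F=\emptyset.
\end{equation}
If $f$ is of disjoint type, then also $X\cap\Omega_f=\emptyset$.

\begin{Definition}[Dynamically associated disks]
For $a\in X$, put
\[
r_a:=\tfrac12\dist(a,P^*\setminus\{a\})\quad\text{and}\quad B_a:=D_{r_a}(a).
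\]
\end{Definition}

The radius is positive, since $P^*$ is the union of a finite set and the compact set $P_\F$, which does not contain $a$. The following properties are immediate.
\begin{itemize}
\item[$(a)$] $B_a\cap P^*\subset\{a\}$. In particular, $Z\not\subset B_a$.
\item[$(b)$] All the disks $B_a$ avoid one fixed neighbourhood of $P_\F$.
\item[$(c)$] $r_a/|a|\to1/2$ as $a\to\infty$.
\end{itemize}

\begin{Proposition}[Bounded degree]\label{prop_degree}
There is $m\in\N$ with the following property. If $a\in X$, $n\ge0$ and $V$ is a component of $f^{-n}(B_a)$, then there is a conformal isomorphism $\psi:\D\to V$ with
\[
f^n(\psi(\zeta))=a+r_a\zeta^k,\qquad\text{where }1\le k\le m.
\]
\end{Proposition}

\begin{proof}
If $a\notin P(f)$, then $f^n:V\to B_a$ is a covering, and $k=1$. Otherwise $a\in P_\J$. The asymptotic values of $f$, and hence those of $f^n$, lie in $\F(f)$. So (B) provides $\psi$, and $k$ is the product of the local degrees of $f$ at the first $n$ points of the orbit of $\psi(0)\in\J(f)$.

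Whenever this orbit meets a critical point, its next point is in $P_\J$. No point of $P_\J$ arises twice in this way, since it would then lie on a superattracting cycle. So we may take $m:=R^{\#P_\J}$, where $R$ bounds the local degree of $f$ on $\J(f)$.
\end{proof}

\begin{Remark}
This is the only place where $f$ needs to be strongly subhyperbolic, rather than just subhyperbolic.
\end{Remark}

\section{Uniform shrinking}\label{sec_shrink}

Call a connected set $E$ an \emph{$(n,\delta)$-pullback} if $f^n(E)\subset X$ and $\diam f^n(E)\le\delta$. Let $\omega_n(\delta)$ be the supremum of the diameters of all $(n,\delta)$-pullbacks. The goal of this section is the following result, which contains Theorem~\ref{thm_intro}.

\begin{Theorem}[Uniform shrinking]\label{thm_shrink}
\mbox{}
\begin{itemize}
\item[$(i)$] $\sup_{n\ge0}\omega_n(\delta)\to0$ as $\delta\to0$.
\item[$(ii)$] If $\delta>0$ is small enough, then $\omega_n(\delta)\to0$ as $n\to\infty$.
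\end{itemize}
\end{Theorem}

Both parts come from one application of Koebe's theorem.

\begin{Proposition}\label{prop_koebe}
For every $\eps\in(0,1/2]$ there is $\delta>0$ such that, for every $n\ge0$ and every $(n,\delta)$-pullback $E$, there are $a\in X$ and a disk $D_\rho(c)$ with
\[
E\subset D_{\eps\rho}(c)\quad\text{and}\quad f^n(D_\rho(c))\subset B_a.
\]
\end{Proposition}

\begin{proof}
Put $s:=\eps/16$. The disks $D_{s^mr_a}(a)$, $a\in X$, cover $X$. By $(c)$ and \eqref{eq_comp}, for large $|a|$ such a disk contains a $d$-ball of fixed radius about $a$. The remaining part of $X$ is compact. So there is $\delta>0$ such that every subset of $X$ of diameter at most $\delta$ lies in one of these disks.

Let $E$ be an $(n,\delta)$-pullback, with $f^n(E)\subset D_{s^mr_a}(a)$. Apply Proposition~\ref{prop_degree} to the component of $f^{-n}(B_a)$ that contains $E$. Since $k\le m$, we get $E\subset\psi(D_s(0))$. The claim now follows from (C).
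\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_shrink}]
$(i)$ The disk $D_\rho(c)$ of Proposition~\ref{prop_koebe} does not contain $Z$, because $f^n(Z)=Z\not\subset B_a$. Hence $\rho\le|c|+K\le(K+1)\langle c\rangle$. For small $\eps$, \eqref{eq_comp} gives $\diam E\le6(K+1)\eps$.

$(ii)$ Take $\delta$ so small that $\omega_n(\delta)\le1$ for all $n$ and that Proposition~\ref{prop_koebe} applies with $\eps=1/2$. Suppose that there are $(n_j,\delta)$-pullbacks $E_j$, with $n_j\to\infty$, whose diameters are bounded away from $0$. Then $f(E_j)$ is an $(n_j-1,\delta)$-pullback, and it lies in $X$ by \eqref{eq_X}. Pick $w_j\in f(E_j)$. After passing to a subsequence, $w_j\to w\in\C\cup\{\infty\}$.

Suppose that $w=\infty$. The set $f(E_j)$ lies in the $d$-ball of radius $2$ about $w_j$. For large $j$, this ball is a flat round disk in the cylinder and is disjoint from $S(f)$. As $E_j$ is connected, it lies in the image of a single branch of $f^{-1}$ on the ball. By \eqref{eq_el}, the derivatives of these branches tend to $0$ uniformly. So $\diam E_j\to0$, a contradiction.

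Suppose that $w\in\C$. Proposition~\ref{prop_koebe} gives
\[
f(E_j)\subset D_{\rho_j/2}(c_j)\quad\text{and}\quad f^{n_j-1}(D_{\rho_j}(c_j))\subset B_{a_j}.
\]
By $(i)$ with $n=1$, the diameters of the sets $f(E_j)$ are bounded away from $0$, and hence so are the radii $\rho_j$. Since $D_{\rho_j/2}(w_j)\subset D_{\rho_j}(c_j)$, there is a disk $\Delta$ about $w$ with $f^{n_j-1}(\Delta)\subset B_{a_j}$ for all large $j$. If $w\in\J(f)$, then (A) gives $Z\subset B_{a_j}$ for large $j$, contrary to $(a)$. If $w\in\F(f)$, then by (D) its orbit converges to $P_\F$, contrary to $(b)$.
\end{proof}

\section{Construction of a semiconjugacy}\label{sec_semi}

We first treat small parameters. Theorem~\ref{thm_main} will follow by applying the next result to both $f$ and $g$.

\begin{Theorem}\label{thm_small}
Let $f$ be strongly subhyperbolic, let $\mu\neq0$ be sufficiently small, and put $h(z):=f(\mu z)$. Then there is a continuous surjection $\phi:\J(h)\to\J(f)$ with $f\circ\phi=\phi\circ h$ that maps $I(h)$ homeomorphically onto $I(f)$. If $f$ is of disjoint type, then $\phi$ is a homeomorphism.
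\end{Theorem}

Using \eqref{eq_el}, choose $L>K$ such that
\begin{equation}\label{eq_L}
|f(z)|\ge L\quad\Longrightarrow\quad|z|>K\ \text{ and }\ \|Df(z)\|\ge2.
\end{equation}
Let $0<|\mu|\le K/L$, fix a value of $\log\mu$, and write $\mu^t:=e^{t\log\mu}$. The map $h$ sends $\overline{D_L(0)}$ into $D_L(0)$, so $\J(h)\subset\{|z|>L\}$. Also $S(h)=S(f)$, so $I(h)\subset\J(h)$.

If $z\in\J(h)$, then $|f(\mu z)|>L$, and so $|\mu z|>K$. Hence the spiral
\[
\gamma_z(t):=\mu^tz,\qquad0\le t\le1,
\]
lies in $\{|w|>K\}\subset X\setminus P(f)$. It has length $|\log\mu|$, and $f(\gamma_z(1))=\gamma_{h(z)}(0)$.

The set $X\setminus P(f)$ contains its own preimage, and $f$ is a covering over $\C\setminus S(f)$. By homotopy lifting, applied to one unit interval at a time, $(z,t)\mapsto\gamma_z(t)$ extends to a continuous map $\J(h)\times[0,\infty)\to X\setminus P(f)$ with
\begin{equation}\label{eq_lift}
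f(\gamma_z(t+1))=\gamma_{h(z)}(t)\qquad\text{for all }t\ge0.
\end{equation}

\subsection{Convergence}

\begin{Proposition}\label{prop_conv}
The limit $\gamma_z(\infty):=\lim_{t\to\infty}\gamma_z(t)$ exists, uniformly in $z\in\J(h)$ with respect to $d$. For every $\eta>0$ there is $q\in\N$ such that each curve $\gamma_z:[0,\infty]\to X$ can be cut into $q$ arcs of diameter at most $\eta$.
\end{Proposition}

\begin{proof}
Fix $\delta$ as in Theorem~\ref{thm_shrink}$(ii)$ and write $\omega_n:=\omega_n(\delta)$. Choose $N\ge1$ with $\omega_N\le\delta/2$.

By \eqref{eq_lift}, $f^n$ maps $\gamma_z[n,n+1]$ onto a spiral of length $|\log\mu|$. Thus $\gamma_z[n,n+1]$ consists of $\lceil|\log\mu|/\delta\rceil$ arcs of diameter at most $\omega_n$. Since $\omega_n\to0$, there is $T\in\N$ with
\[
\diam\gamma_z[T,T+N]\le\delta/2\qquad\text{for all }z.
\]
We claim that $\diam\gamma_z[T,T+jN]\le\delta$ for all $z$ and all $j\ge1$. This holds for $j=1$. If it holds for $j$, then
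\[
f^N\bigl(\gamma_z[T+N,T+(j+1)N]\bigr)=\gamma_{h^N(z)}[T,T+jN]
\]
shows that $\gamma_z[T+N,T+(j+1)N]$ has diameter at most $\omega_N\le\delta/2$. Adding the arc $\gamma_z[T,T+N]$ proves the claim for $j+1$.

So every tail $\gamma_z[T,\infty)$ has diameter at most $\delta$. Pulling back by $f^n$ gives
\[
\diam\gamma_z[T+n,\infty)\le\omega_n\qquad\text{for all }z\text{ and }n.
\]
As $d$ is complete, the limit exists uniformly.

Given $\eta$, choose $n$ with $\omega_n\le\eta$ and take $\gamma_z[T+n,\infty]$ as the last arc. Cut $[0,T+n]$ into intervals of length $1/p$, where $p\in\N$. Each corresponding arc is mapped by some iterate onto a spiral of length $|\log\mu|/p$. By Theorem~\ref{thm_shrink}$(i)$, all these arcs have diameter at most $\eta$ once $p$ is large.
\end{proof}

Define $\phi(z):=\gamma_z(\infty)$. Then $\phi:\J(h)\to X$ is continuous, and $f\circ\phi=\phi\circ h$ by \eqref{eq_lift}. By Proposition~\ref{prop_conv}, there is a constant $M$ with
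\begin{equation}\label{eq_M}
d(z,\phi(z))\le\diam\gamma_z[0,\infty]\le M\qquad\text{for all }z\in\J(h).
\end{equation}

\subsection{A criterion for injectivity}

\begin{Proposition}\label{prop_inj}
Let $\Omega$ be a Jordan domain with $S(f)\subset\Omega\subset D_L(0)$, and suppose that there is $o\in\Omega$ with $|o|<K$ and $f(o)\in\Omega$. Let $z,z'\in\J(h)$ satisfy $\phi(z)=\phi(z')$, and put $z_n:=h^n(z)$ and $z_n':=h^n(z')$. If $\gamma_{z_n}[0,\infty]$ and $\gamma_{z_n'}[0,\infty]$ avoid $\Omega$ for all $n\ge0$, then $z=z'$.
\end{Proposition}

\begin{proof}
Homotopies are understood to fix endpoints. Let $\alpha_n$ be the curve from $z_n$ to $z_n'$ that follows $\gamma_{z_n}$ and returns along $\gamma_{z_n'}$. The inclusions of the half-cylinder $W:=\{|w|>L\}$ into $\C\setminus\Omega$ and into $\C\setminus\{o\}$ are homotopy equivalences. So $\alpha_n$ is homotopic in $\C\setminus\Omega$ to a geodesic $\beta_n$ of $W$. Its length is
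\[
\ell_n=\Bigl|\int_{\beta_n}\frac{dw}{w}\Bigr|.
\]

\emph{The lengths $\ell_n$ are bounded.} By \eqref{eq_comp}, there is $\eta>0$ such that $\log(w-o)$ changes by at most $1$ along any arc in $\C\setminus\Omega$ of diameter at most $\eta$. By Proposition~\ref{prop_conv}, its change along $\alpha_n$, and hence along $\beta_n$, is at most $2q$. The difference $\log(w-o)-\log w=\log(1-o/w)$ is single-valued and bounded on $W$, so the claim follows.

\emph{We have $\ell_n\le\ell_{n+1}/2$.} Remove the spirals from the two ends of $\alpha_n$. What remains runs from $\mu z_n$ to $\mu z_n'$, and by \eqref{eq_lift} it is a lift of $\alpha_{n+1}$ under $f$. Lifting the homotopy from $\alpha_{n+1}$ to $\beta_{n+1}$ deforms it into a lift $\beta$ of $\beta_{n+1}$. This deformation avoids $o$, since $f(o)\in\Omega$. By \eqref{eq_L}, $\beta$ lies in $\{|w|>K\}$ and has length at most $\ell_{n+1}/2$.

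The curves $\mu^{-t}\beta$, $0\le t\le1$, also lie in $\{|w|>K\}$, and their endpoints trace the two removed spirals. Hence $\mu^{-1}\beta$ is homotopic in $\C\setminus\{o\}$ to $\alpha_n$, and so to $\beta_n$. Both $\mu^{-1}\beta$ and $\beta_n$ lie in $W$, so they are homotopic in $W$. Since $\beta_n$ is shortest in its class, and $\mu^{-1}\beta$ has the same length as $\beta$, we get $\ell_n\le\ell_{n+1}/2$.

Together, the two claims give $\ell_0=0$. Thus $z=z'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm_small}]
The set $\phi(\J(h))$ is forward invariant under $f$ and avoids the neighbourhood $U$ of $P_\F$. By (D), it lies in $\J(f)$. By \eqref{eq_M}, a sequence in $\J(h)$ tends to $\infty$ if and only if its image under $\phi$ does. So $\phi$ is proper, hence a closed map, and $\phi^{-1}(I(f))=I(h)$.

Next we observe that
\begin{equation}\label{eq_fibre}
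\phi:h^{-1}(z)\to f^{-1}(\phi(z))\ \text{ is a bijection whenever }\phi(z)\notin P(f).
\end{equation}
Indeed, the curve $\gamma_z[0,\infty]$ then avoids $P(f)$, so its lifts under $f$ match the points of $f^{-1}(z)$ bijectively with those of $f^{-1}(\phi(z))$. The former are the points $\mu y$ with $y\in h^{-1}(z)$. The lift that starts at $\mu y$ is $t\mapsto\gamma_y(t+1)$, and it ends at $\phi(y)$.

\emph{Surjectivity.} The set $\phi(\J(h))\setminus P(f)$ is unbounded, and by \eqref{eq_fibre} it contains its own preimage under $f$. By (A), it is dense in $\J(f)$. Since $\phi(\J(h))$ is closed, it equals $\J(f)$.

\emph{The escaping sets.} Let $z,z'\in I(h)$ with $\phi(z)=\phi(z')$, and write $z_n,z_n'$ for their orbits. By \eqref{eq_M}, there is $n_0$ such that $\gamma_{z_n}$ and $\gamma_{z_n'}$ avoid $D_L(0)$ for all $n\ge n_0$. Proposition~\ref{prop_inj}, with $\Omega=D_L(0)$ and $o=0$, gives $z_{n_0}=z_{n_0}'$. The points $\phi(z_n)$ escape, so they do not belong to $P(f)$. Applying \eqref{eq_fibre} $n_0$ times gives $z=z'$.

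As $I(f)\subset\J(f)$, the map $\phi:I(h)\to I(f)$ is therefore a continuous bijection. It is closed, being the restriction of a closed map to a full preimage. Hence it is a homeomorphism.

\emph{Disjoint type.} If $f$ is of disjoint type, then all the curves $\gamma_z$ lie in $X$ and so avoid $\Omega_f$. Apply Proposition~\ref{prop_inj} with $\Omega=\Omega_f$ and any $o\in\Omega_f$. It shows that the closed continuous surjection $\phi$ is injective, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The map $g$ has no singular values in its Julia set, so it is strongly subhyperbolic too. For small $\mu\neq0$, consider
\[
h(z):=f(\mu z)=g\bigl((\mu/\lambda)z\bigr).
\]
Theorem~\ref{thm_small} applies to both $f$ and $g$. It gives a surjective semiconjugacy $\phi_f:\J(h)\to\J(f)$ and a topological conjugacy $\phi_g:\J(h)\to\J(g)$. These map $I(h)$ homeomorphically onto $I(f)$ and $I(g)$, respectively. The map $\phi:=\phi_f\circ\phi_g^{-1}$ has all the required properties.
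\end{proof}

\end{document}
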